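\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{stated}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{remarked}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{headed}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}

\theoremstyle{stated}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remarked}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{headed}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
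\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ttor}{\smash{\widehat{\operatorname{Tor}}}\vphantom{T}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\pref}[1]{(\ref{#1})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Koszul homology and the depth formula]{Koszul homology and the
  depth formula\\ for Tate Tor-independent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Christensen and Jorgensen proved that the equality
  $\depth(M \Lotimes_R N) = \depth M + \depth N - \depth R$ holds over a
  commutative noetherian local ring $R$ whenever $M$ is a complex of
  finite Gorenstein projective dimension, $N$ is a bounded above complex,
  and the Tate homology of the pair vanishes.

  We give a short, self-contained proof of their theorem. It rests on a
  single elementary lemma, which locates the top homology of a tensor
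  product whose flat factor may be unbounded in both directions.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $R$ be a commutative noetherian local ring with maximal ideal $\m$ and
residue field $k$. In favorable situations the depth of a tensor product
over $R$ is determined by the depths of the two factors. The prototype is
Auslander's~\cite{Aus} equality
\begin{equation}
  \label{eq:A}\tag{A}
  \depth(M \otimes_R N) = \depth M + \depth N - \depth R
\end{equation}
for finitely generated modules such that $M$ has finite projective
dimension and $\Tor^R_{\ge 1}(M,N)$ vanishes. Huneke and
Wiegand~\cite{HW} showed that the hypothesis on projective dimension is
superfluous over complete intersections. Foxby~\cite{Fox} kept that
hypothesis and removed the one on Tor, by passing to the derived tensor
product:
\begin{equation}
  \label{eq:B}\tag{B}
  \depth(M \Lotimes_R N) = \depth M + \depth N - \depth R.
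\end{equation}
Christensen and Jorgensen \cite[thm.~(2.3)]{CJ} found a common source for
these results. They proved \eqref{eq:B} for every complex $M$ of finite
Gorenstein projective dimension and every bounded above complex $N$ such
that the Tate homology $\Ttor^R_*(M,N)$ is zero. No finite generation is
assumed, and neither complex has to be bounded below.

Their proof has four stages. The case of infinite depth is settled
separately, by way of an acyclicity criterion from \cite{DG,FI}. A
contractible subcomplex is then split off the mapping cone of a complete
resolution of $M$, which leaves a bounded above complex. Next, the tensor
product of that complex with a semi-injective resolution of $N$ is shown to
be a semi-injective resolution of $M \Lotimes_R N$. Finally, the socle of
this resolution is computed with a tensor evaluation lemma and the
K\"unneth formula. In a variant for finitely generated modules, Celikbas,
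Liang, and Sadeghi \cite[sec.~2]{CLS} shorten the first half by starting
from a surjective complete resolution; they retain the last two stages.
Other arguments for finitely generated modules, see \cite[sec.~3]{CLS} and
\cite{CLSS}, use approximations to reduce to Auslander's theorem.

\begin{center}
  $\ast\ \ast\ \ast$
\end{center}

The purpose of this note is to prove the theorem of Christensen and
Jorgensen, in full generality, without going through these stages. The cone
is used as it is, no injective modules appear, infinite depth needs no
argument of its own, and no earlier depth formula is invoked. Everything is
derived from Lemma~\pref{lem:top}, which says that
\begin{equation*}
  \sup\HH(C \otimes_R X) = \sup\HH(C \otimes_R k) + \sup\HH(X)
\end{equation*}
holds if $X$ is bounded above with $\m\HH(X)=0$, and $C$ is any complex of
flat modules with $\HH(C \otimes_R k)$ bounded above. Take for $C$ the cone
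of a complete resolution of $M$ and for $X$ the Koszul complex of $N$; then
the three terms are, up to signs and normalization, the three depths that
are to be compared.

Several ingredients are borrowed. The use of the cone, and the comparison
with the case $N=R$, come from \cite{CJ}. The idea to prove a depth formula
by means of Koszul homology is Iyengar's \cite[thm.~2.1]{Iye}, who treats
complexes of finite flat dimension, and the lemma is an elementary version
of the familiar corner argument for a spectral sequence. What we add is the
observation that this argument needs no bound on $C$, only a bound on
$\HH(C \otimes_R k)$. That is what makes it applicable to the cone, which
is in general neither bounded nor semi-flat.

Section~\ref{sec:koszul} contains the lemma. To keep the note
self-contained we also deduce from it, in a few lines, the standard fact
that Koszul homology measures depth. The depth formula is proved in
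Section~\ref{sec:main}.

\section{Top homology and depth}
\label{sec:koszul}

\noindent
Complexes are complexes of $R$-modules, with differentials of degree $-1$,
and $\Sigma$ denotes the shift. Unadorned tensor products and Homs are
taken over $R$, and $(X \otimes Y)_n$ is the direct sum
$\bigoplus_{i} X_i \otimes Y_{n-i}$. We call $X$ \emph{bounded above} if
$X_i=0$ holds for $i \gg 0$, and we write $\sup\HH(X)$ for
$\sup\{i \mid \HH_i(X) \ne 0\}$. This is $-\infty$ when $X$ is acyclic, and
we set $-\infty + a = -\infty$ for $a \in \ZZ \cup \{-\infty\}$.

\begin{lem}
  \label{lem:top}
  Let $C$ be a complex of flat modules such that $\HH(C \otimes k)$ is
  bounded above. For every bounded above complex $X$ with $\m\HH(X)=0$ one
  has
  \begin{equation*}
    \sup\HH(C \otimes X) = \sup\HH(C \otimes k) + \sup\HH(X).
  \end{equation*}
\end{lem}

\begin{proof}[\bf Proof]
  Fix integers $t \ge \sup\HH(C \otimes k)$ and $s \ge \sup\HH(X)$. It is
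  enough to show
  \begin{equation}
    \label{eq:corner}
    \HH_j(C \otimes X) \cong \HH_{j-s}(C \otimes k) \otimes_k \HH_s(X)
    \quad\text{for } j \ge s+t.
  \end{equation}
  Indeed, the right-hand side is zero for $j > s+t$, and it is non-zero for
  $j=s+t$ if $t$ and $s$ equal the two suprema. If one of the suprema is
  $-\infty$, then $s+t$ can be taken arbitrarily small, so $C \otimes X$ is
  acyclic.

  Write $B_n \subseteq Z_n$ for the boundaries and cycles in $X_n$, and
  filter $X$ by the subcomplexes
  \begin{equation*}
    X^n = \ \cdots \to X_{n+2} \to X_{n+1} \to Z_n \to 0.
  \end{equation*}
  The quotient $Q^n = X^n/X^{n+1}$ is the complex
  $0 \to B_n \to Z_n \to 0$. It maps onto $\Sigma^n\HH_n(X)$ with
  contractible kernel. The functor $C \otimes -$ is exact and preserves
  contractibility, and $\HH_n(X)$ is a $k$-vector space, so one has
  \begin{equation}
    \label{eq:layer}
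    \HH_j(C \otimes Q^n) \cong \HH_{j-n}(C \otimes k) \otimes_k \HH_n(X).
  \end{equation}

  Now descend through the filtration, using the homology sequences of
  \begin{equation*}
    0 \to C \otimes X^{n+1} \to C \otimes X^n \to C \otimes Q^n \to 0.
  \end{equation*}
  One has $X^n=0$ for $n \gg 0$, and by \eqref{eq:layer} the complex
  $C \otimes Q^n$ is acyclic for $n>s$. Hence $C \otimes X^{s+1}$ is
  acyclic, and $\HH_j(C \otimes X^s) \cong \HH_j(C \otimes Q^s)$ is the
  right-hand side of \eqref{eq:corner}. For $n<s$ and $j \ge s+t$ one has
  $j-n>t$, so $C \otimes Q^n$ has no homology in degrees $j$ and $j+1$, and
  $\HH_j(C \otimes X^{n+1}) \to \HH_j(C \otimes X^n)$ is bijective. As
  $C \otimes X$ is the directed union of the complexes $C \otimes X^n$, this
  proves \eqref{eq:corner}.
\end{proof}

\begin{para}[Depth and the Koszul complex]
  \label{koszul}
  As in \cite{CJ}, the \emph{depth} of a complex $Y$ is
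  \begin{equation*}
    \depth Y = -\sup\HH(\RHom(k,Y)).
  \end{equation*}
  Throughout, $K$ is the Koszul complex on a minimal set of generators
  $x_1,\dots,x_e$ of $\m$. It is a bounded complex of free modules, so
  $K \otimes -$ preserves quasi-isomorphisms. Multiplication by each $x_i$
  is null-homotopic on $K$, so $\m\HH(K \otimes Y)=0$ holds for every
  complex $Y$. The differential of $K \otimes k$ is zero, whence
  $\sup\HH(K \otimes k)=e$.
\end{para}

The next statement is well known; see \cite[sec.~6]{Iye} and, for arbitrary
complexes, \cite[thm.~2.1]{FI}. It also follows from two applications of
the lemma.

\begin{prp}
  \label{prp:koszul}
  For every complex $Y$ with $\HH(Y)$ bounded above one has
  \begin{equation*}
    \depth Y = e - \sup\HH(K \otimes Y).
  \end{equation*}
\end{prp}

\begin{proof}[\bf Proof]
  Both sides are invariant under quasi-isomorphisms, so after a soft
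  truncation we may assume that $Y$ is bounded above. Let $F$ be a
  resolution of $k$ by finitely generated free modules and set
  $D = \Hom(F,R)$. Only finitely many $F_i$ contribute to each degree of
  $\Hom(F,Y)$, so one has $D \otimes Y \cong \Hom(F,Y)$. Thus $D \otimes Y$
  is bounded above and represents $\RHom(k,Y)$; in particular, $\m$
  annihilates its homology. The case $Y=k$ gives $\sup\HH(D \otimes k)=0$.
  Lemma~\pref{lem:top}, first with $C=D$ and then with $C=K$, now yields
  \begin{align*}
    \sup\HH(K \otimes Y) &= \sup\HH(D \otimes (K \otimes Y))\\
    &= \sup\HH(K \otimes (D \otimes Y)) = e - \depth Y. \qedhere
  \end{align*}
\end{proof}

In particular, such a complex has depth in $\ZZ \cup \{\infty\}$, and
$\depth R$ is an integer, as $\HH_0(K)=k$ is non-zero.

\section{Tate homology and the depth formula}
\label{sec:main}

\noindent
The terminology is that of \cite[sec.~2]{CJ}; it goes back to
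Veliche~\cite{Vel} and Iacob~\cite{Iac}.

\begin{para}[Complete resolutions and Tate homology]
  A \emph{complete resolution} of a complex $M$ consists of morphisms
  $T \xrightarrow{\tau} P \to M$ with the following properties.
  \begin{itemize}
  \item $P \to M$ is a quasi-isomorphism and $P$ is semi-projective. In
    particular, the modules $P_i$ are projective, and $P \otimes N$
    represents $M \Lotimes N$ for every complex~$N$.
  \item $T$ is an acyclic complex of projective modules, and $\Hom(T,L)$ is
    acyclic for every projective module $L$.
  \item $\tau_i$ is bijective for $i \gg 0$.
  \end{itemize}
  The complexes of \emph{finite Gorenstein projective dimension} are those
  that admit a complete resolution. For such a complex $M$, \emph{Tate
    homology} is given by $\Ttor^R_i(M,N) = \HH_i(T \otimes N)$.
\end{para}

\begin{thm}[Christensen and Jorgensen]
  \label{thm:main}
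  Assume that the complex $M$ has finite Gorenstein projective dimension,
  that the complex $N$ is bounded above, and that $\Ttor^R_i(M,N)$ vanishes
  for every $i \in \ZZ$. Then one has
  \begin{equation*}
    \depth(M \Lotimes N) = \depth M + \depth N - \depth R.
  \end{equation*}
\end{thm}

\begin{proof}[\bf Proof]
  Let $T \xrightarrow{\tau} P \to M$ be a complete resolution and let $C$
  be the mapping cone of $\tau$; it is a complex of projective modules. For
  every bounded above complex $Y$, the morphism $\tau \otimes Y$ is
  bijective in all high degrees, so its cone $C \otimes Y$ has bounded
  above homology. In particular, $t = \sup\HH(C \otimes k)$ is not
  $\infty$. Proposition~\pref{prp:koszul} and Lemma~\pref{lem:top}, the
  latter with $X = K \otimes Y$, give
  \begin{equation}
    \label{eq:cone}
    \begin{split}
      \depth(C \otimes Y) &= e - \sup\HH(C \otimes K \otimes Y)\\
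      &= e - t - \sup\HH(K \otimes Y) = \depth Y - t.
    \end{split}
  \end{equation}
  The morphism $P \otimes Y \to C \otimes Y$ is injective with cokernel
  $\Sigma(T \otimes Y)$, so it is a quasi-isomorphism when $T \otimes Y$ is
  acyclic. That is the case for $Y=N$ and for $Y=R$, and \eqref{eq:cone}
  becomes
  \begin{equation*}
    \depth(M \Lotimes N) = \depth N - t
    \qquad\text{and}\qquad
    \depth M = \depth R - t.
  \end{equation*}
  As $\depth R$ is an integer, the second equality reads
  $-t = \depth M - \depth R$, even if $t$ is $-\infty$. Substitute this
  into the first.
\end{proof}

We close with two comments on the hypotheses; the proof above does not
depend on them.

\begin{rmk}
  The acyclicity of the complexes $\Hom(T,L)$ played no part, and
  flatness of the modules in $T$ would have sufficed. What matters is that
  $T$ cancels the high degrees of $P$, so that $\HH(C \otimes k)$ is bounded
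  above. Lemma~\pref{lem:top} fails without this bound. Over
  $R = k[x]/(x^2)$, let $C$ be the acyclic complex with $R$ in every degree
  and all differentials given by multiplication by $x$. Then $C \otimes K$
  is acyclic, although neither $C \otimes k$ nor $K$ is.
\end{rmk}

\begin{rmk}
  Let $M$ have finite Gorenstein projective dimension, let $N$ be bounded
  above, and assume that $d = \depth M + \depth N - \depth R$ is finite.
  Then $\depth(M \Lotimes N) = d$ holds as soon as $\Ttor^R_i(M,N)$
  vanishes for all $i \ge -d-1$.

  To see this, note that \eqref{eq:cone} and the formula for $t$ do not
  depend on the Tate homology of $M$ and $N$. They show that
  $\sup\HH(K \otimes C \otimes N)$ equals $e-d$. The complex
  $K \otimes T \otimes N$ arises from $T \otimes N$ by taking $e$
  successive cones of endomorphisms, so by assumption it has no homology in
  degrees $\ge e-d-1$. Therefore, the map
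  \begin{equation*}
    \HH_j(K \otimes P \otimes N) \to \HH_j(K \otimes C \otimes N)
  \end{equation*}
  is bijective for $j \ge e-d$, and one gets
  $\sup\HH(K \otimes P \otimes N) = e-d$. Since $T \otimes N$ and
  $C \otimes N$ have bounded above homology, so does $P \otimes N$, and
  Proposition~\pref{prp:koszul} yields $\depth(P \otimes N)=d$.

  For finitely generated modules, other relations between the depth of a
  tensor product and Tate homology in a restricted range of degrees can be
  found in \cite{ACS,CLS}.
\end{rmk}

\end{document}
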